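# An energy inequality in AdS without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horowitz, Wang and Ye found numerically that the energy of time symmetric AdS$_4$ initial data with a toroidal boundary is bounded below by a function of the length $L$ of the minimal circle. Their data were vacuum and had $U(1)^2$ symmetry. We prove an explicit bound that assumes no symmetry and allows matter. If the boundary circles have lengths $s$ and $2\pi$, and $L$ is at least $1.092$ times its value in the AdS soliton, then $E\ge sL^3/(96\sqrt3\,\pi^3)-0.48\,L/s$. We also construct smooth vacuum data within $0.027\,L/s$ of this bound. The leading coefficient is therefore exact, and the next one is fixed to six percent.

## 1 Introduction

Positive energy theorems identify flat space and anti-de Sitter (AdS) space as ground states of gravity [1]. When the AdS boundary is a torus, one of its circles can pinch off in the interior and the energy can be negative. Horowitz and Myers conjectured that the AdS soliton then has the least energy [2]. For time symmetric data this was shown under a symmetry assumption in [3], and without one by Brendle and Hung [4, 5].

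Such data contain a shortest curve that winds around the surviving circle. Horowitz, Wang and Ye [6] proposed that its length $L$ bounds the energy from below, much as a horizon area does in the Penrose inequality. They sampled vacuum data with $U(1)^2$ symmetry and found $E_{min}(L)\approx 2.4\times10^{-4}\,sL^3$ at large $L$. They left open the analytic form of the bound and its proof. The theorem of Brendle and Hung does not involve $L$. Neither do the results we know of for toroidal ends with an inner boundary, such as [7].

We prove a bound of this kind for data with no symmetry. With the AdS radius and Newton's constant set to one, the soliton has
$$E_*=-\frac{8\pi^3}{27s^2},\qquad L_*=\frac{8\pi^2}{3s}.$$
We show that for $L\ge L_c\equiv 2^{-2/3}\sqrt3\,L_*\approx1.091\,L_*$,
$$\frac{sL^3}{96\sqrt3\,\pi^3}-\frac{\pi}{2^{1/3}\,3\sqrt3}\,\frac Ls\ \le\ E_{min}(L)\ <\ \frac{sL^3}{96\sqrt3\,\pi^3}-\frac{\pi}{4\sqrt3}\,\frac Ls. \tag{1.1}$$
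The coefficients of $L/s$ are approximately $0.480$ and $0.453$. The lower bound equals $E_*$ at $L=L_c$ and strictly improves on [4] for every larger $L$. The upper bound comes from symmetric vacuum data, so the leading coefficient, $1.94\times10^{-4}$, also corrects the numerical value in [6]. We do not close the remaining gap in (1.1), and for $L\le L_c$ we have no improvement on $E\ge E_*$.

The idea is to cut the data along minimal surfaces anchored on two boundary circles. Doubling a piece gives new data with a smaller value of $s$ and essentially no shorter minimal circle. Moving the cut shows that each added strip of boundary costs a definite energy. Together these facts give a recursion in $s$, which we start from the theorem of Brendle and Hung.

Several of the tools are borrowed. Testing a stable surface with functions of distance goes back to Pogorelov and to Gromov and Lawson [8], and is central in [4]. Minimal surfaces anchored at a toroidal infinity are used in [5]. Our bound on the energy density is a relative of the quantum energy conditions of [9, 10], with an extra term in $L^3$. Boundary energy produced by reflecting across an extremal surface appears in [11], and our smoothing of the double follows [12].

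Sec. 2 states the inequality and derives it from two facts, which are proved in Secs. 3 and 4. Sec. 5 constructs the data that nearly saturate it, and Sec. 6 lists some open problems.

## 2 Energy inequality in AdS$_4$

Let $(M,g)$ be a smooth, complete, connected, orientable three-manifold without boundary, with scalar curvature
$$\mathcal R\ge-6 .$$
This covers time symmetric data, and more generally maximal data, with nonnegative matter energy density. We assume that outside a compact set
$$g=\frac{dz^2+h_z}{z^2},\qquad h_z=h_0+z^3q+O(z^4),\qquad h_0=d\chi^2+d\theta^2, \tag{2.1}$$
where $h_z$ is smooth up to $z=0$, $\chi$ has period $s$ and $\theta$ has period $2\pi$. As in [4], we also assume that $\theta$ extends to a map $M\to S^1$. This holds when $M$ is a solid torus with contractible $\chi$ circle. We call such data *admissible*.

The energy is
$$E=\frac1{16\pi}\int m\,d\chi\,d\theta=\int\mu(\chi)\,d\chi,\qquad m=3\,\mathrm{tr}\,q,\qquad \mu=\frac1{16\pi}\int m\,d\theta .$$
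Let $L$ be the infimum of the lengths of closed curves, possibly with several components, that are homologous to the $\theta$ circle. For the metrics of [6], both $E$ and $L$ agree with the quantities used there. We write $E_{min}(L)$ for the infimum of $E$ over admissible data with given $s$ and $L$.

Theorem 1.5 of [4], in dimension three, says that all admissible data satisfy
$$E\ge E_*(s)=-\frac{8\pi^3}{27s^2}. \tag{2.2}$$
Our main result is the following.

**Theorem.** *Admissible data with $L\ge L_c=2^{7/3}\pi^2/(\sqrt3\,s)$ satisfy*
$$E\ \ge\ \tfrac12|E_*|\,(x^3-3x),\qquad x=L/L_c . \tag{2.3}$$

It is convenient to set
$$c=\frac1{96\sqrt3\,\pi^3}.$$
Then $csL^3=\frac12|E_*|x^3$, and (2.3) is the lower bound in (1.1).

To each arc $I=(\chi_-,\chi_+)$ of length $0<|I|<s$ we will assign a region $U_I\subset M$ whose boundary minimizes area. Near infinity this boundary consists of two graphs,
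$$\chi=\chi_\pm+w_\pm(z,\theta),\qquad w_\pm=p_\pm(\theta)\,z^3+O(z^4). \tag{2.4}$$
Define
$$F_\pm(I)=\pm\frac3{8\pi}\int p_\pm\,d\theta,\qquad E_I=\int_I\mu\,d\chi+F_+(I)+F_-(I). \tag{2.5}$$
The same formula applied to the complement of $U_I$ gives $E-E_I$. We need two facts.

**(A)** *If $I\subset J$ have the same left endpoint, then*
$$F_+(J)-F_+(I)\ge\int_{J\setminus I}(cL^3-\mu)\,d\chi .$$
*The same holds for $F_-$ if they have the same right endpoint.*

**(B)** *There are admissible data with $\chi$ period $2|I|$, energy arbitrarily close to $2E_I$, and minimal length greater than any prescribed $L_0<L$. The same holds with period $2(s-|I|)$ and energy $2(E-E_I)$.*

We now derive the theorem from these. Fix $L_0>0$ and put $e=cL_0^3$. Let $\mathcal E(s)$ be the infimum of the energy over admissible data with period $s$ and $L>L_0$, and take any such data.

Choose a rational number $t=2j/N$ in $(0,1)$. Consider the $N$ arcs $I_k$ of length $ts/2$ and the $N$ arcs $J_k$ of length $s-ts/2$ that start at the points $ks/N$. Each $J_k$ contains one short arc with the same left endpoint and one with the same right endpoint.

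Let brackets denote the average over $k$. All the lengths are multiples of $s/N$, so averaging an integral of $\mu$ replaces $\mu$ by $E/s$. Thus (A) gives
$$\langle F_\pm(J_k)\rangle-\langle F_\pm(I_k)\rangle\ge(1-t)(es-E),$$
and hence
$$\langle E_{J_k}\rangle-\langle E_{I_k}\rangle\ge(1-t)(2es-E). \tag{2.6}$$
By (B), both $E_{I_k}$ and $E-E_{J_k}$ are at least $\frac12\mathcal E(ts)$. The left side of (2.6) is therefore at most $E-\mathcal E(ts)$. Rearranging and taking the infimum over the data, we obtain
$$\mathcal E(s)-es\ \ge\ \frac{\mathcal E(ts)-ets}{2-t}. \tag{2.7}$$

Apply (2.7) $n$ times and use (2.2) at period $t^ns$. Given $\tau\in(0,1)$, let $n\to\infty$ with rational $t$ chosen so that $t^n\to\tau$. Then $(2-t)^{-n}\to\tau$, and
$$\mathcal E(s)-es\ \ge\ \tau\,\big(E_*(\tau s)-e\tau s\big).$$
Letting $L_0\to L$, we find that all admissible data obey
$$E\ \ge\ csL^3(1-\tau^2)-\frac{|E_*|}{\tau},\qquad 0<\tau\le1 . \tag{2.8}$$
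The choice $\tau=1/x$ gives (2.3).

## 3 A bound on the energy density

In this section we construct the regions $U_I$ and prove (A). All estimates are uniform as long as $|I|$ and $s-|I|$ stay bounded away from zero.

### 3.1 The minimal surfaces

For $\epsilon>0$, minimize the perimeter $P$ among sets that agree with $\{\chi\in I\}$ in $z<\epsilon$. Since $P(A\cap B)+P(A\cup B)\le P(A)+P(B)$, there is a smallest minimizer, and it grows with $I$. Choose a sequence $\epsilon\to0$ along which these sets converge for every arc with endpoints in $s\mathbb Q$. Let $U_I$ be the union of the limits over all such arcs whose closure lies in $I$.

By the standard compactness and regularity theorems [13], $U_I$ minimizes perimeter locally and has smooth embedded boundary. By construction,
$$I\subset J\quad\Longrightarrow\quad U_I\subset U_J . \tag{3.1}$$

To locate the boundary near infinity, take a coordinate ball of radius $\rho$ centered at $z=-\eta\rho$, with $0<\eta<1$. Its part in $z>0$ is a cap whose boundary has outward mean curvature $-2\eta+O(\rho^3)$. This is negative for small $\rho$. Shrinking the cap toward the center of its base foliates it by surfaces with the same property. The divergence theorem then shows that a minimizer avoids a cap whose base lies outside $I$, and contains a cap whose base lies in $I$.

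Since $\eta$ is arbitrary, $\partial U_I$ lies within coordinate distance $o(z)$ of the planes $\chi=\chi_\pm$. De Giorgi's regularity theorem, applied in balls of unit size, shows that near infinity it consists of two graphs with $w=o(z)$ and $\partial w=o(1)$. Here $\partial$ denotes derivatives in $(z,\theta)$.

The minimal surface equation for these graphs is
$$A^{ij}w_{ij}-\frac2z\,w_z+B=0, \tag{3.2}$$
where $A^{ij}$ and $B$ are smooth functions of $z,\theta,\chi,\partial w$ with
$$A^{ij}=\delta^{ij}-\frac{w_iw_j}{1+|\partial w|^2}+O(z^3),\qquad B=O(z^3+z^2|\partial w|).$$
Differentiating in $\chi$ preserves these error estimates, and $\partial B/\partial w_i=O(z^2)$. Since
$$\Big(\partial_z^2-\frac2z\partial_z\Big)(z^3-z^4)=-4z^2, \tag{3.3}$$
the functions $\pm C(z^3-z^4)$ are barriers on a small collar $z\le z_0$. Hence $w=O(z^3)$, and interior estimates give $\partial^kw=O(z^{3-k})$.

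It follows that $f=w$ satisfies
$$f=O(z^3),\qquad f_{zz}-\frac2zf_z+f_{\theta\theta}=O(z^3). \tag{3.4}$$
For any such $f$, regard $f/z^3$ as a function on $\mathbb R^5\times S^1$, with $z$ the radius in $\mathbb R^5$. It is bounded, and by (3.4) it has bounded Laplacian away from $z=0$. This set has codimension five and is removable, so $f/z^3$ is bounded in $C^{1,\alpha}$. This proves (2.4), together with $w_z=3pz^2+O(z^3)$.

### 3.2 An inequality on surfaces

The length $L$ enters through the following estimate.

**Lemma.** *Let $\Sigma$ be a complete, connected, orientable, noncompact surface whose boundary is a circle $\Gamma$, with outward normal $n$ and geodesic curvature $\kappa$. Suppose that every closed curve homologous to $\Gamma$, connected or not, has length at least $L$. Suppose also that*
$$\Delta\psi+|\nabla\psi|^2\le K+3, \tag{3.5}$$
*where $K$ is the Gauss curvature. Then for $1<u_0\le\sqrt3$,*
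$$\oint_\Gamma(\kappa+\partial_n\psi)\ \le\ 2u_0|\Gamma|-\sqrt3\,L\Big(\frac{u_0^2-1}2\Big)^{2/3}. \tag{3.6}$$

*Proof.* Let $r$ be the distance from $\Gamma$, let $\Omega_r$ be the region within distance $r$, and let $l(r)$ be the length of the level set. We use the Fiala–Hartman theorem ([14], Chapter 4; see also [4], Sec. 2), which states the following.

- On bounded intervals, $l(r)-Cr$ is nonincreasing for some $C$, and $l(0^+)=|\Gamma|$.
- For almost every $r$ the level set is piecewise smooth, and $l'(r)$ is at most its total geodesic curvature as a boundary of $\Omega_r$, corners included.

The level set is homologous to $\Gamma$, so $l(r)\ge L$. The region $\Omega_r$ is connected and has at least two boundary components, so its Euler number is nonpositive. Gauss–Bonnet therefore gives
$$\int_{\Omega_r}K\ \le\ -\oint_\Gamma\kappa-l'(r). \tag{3.7}$$

Let $W(r)\ge0$ be nonincreasing and compactly supported, with $W(0)=1$ and $W'$ absolutely continuous. Multiply (3.5) by $W$, integrate by parts, and complete the square in $\nabla\psi$:
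$$\oint_\Gamma\partial_n\psi\ \le\ \int_\Sigma WK+\int\Big(\frac{W'^2}{4W}+3W\Big)l\,dr .$$
Now multiply (3.7) by $-W'$ and integrate over $r$. The singular part of $dl$ is nonpositive, so
$$\int_\Sigma WK\ \le\ -\oint_\Gamma\kappa-W'(0)|\Gamma|-\int W''\,l\,dr .$$
Writing $W'=-2uW$ and adding, we get
$$\oint_\Gamma(\kappa+\partial_n\psi)\ \le\ 2u(0)|\Gamma|+\int(2u'-3u^2+3)\,W\,l\,dr . \tag{3.8}$$

Choose $u$ in three stages.

1. Start from $u(0)=u_0$ and solve $u'=\frac32(u^2-1)$ until $u=\sqrt3$. Along this equation $W\propto(u^2-1)^{-2/3}$, so the stage ends at $W=W_1\equiv((u_0^2-1)/2)^{2/3}$.
2. Keep $u=\sqrt3$ on an interval of length $T$.
3. Resume the equation until $u$ blows up at a finite $r_\infty$. There $W$ vanishes like $(r_\infty-r)^{4/3}$, and we extend it by zero.

The integrand in (3.8) vanishes in the first and third stages and equals $-6Wl$ in the second. The integral is thus at most $-\sqrt3\,LW_1(1-e^{-2\sqrt3T})$. Letting $T\to\infty$ gives (3.6). ∎

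### 3.3 Moving an endpoint

Fix $\chi_-$, and write $w_{\chi_+}$ for the graph at the right end. For small $\delta>0$ set
$$D_\delta=1+\frac{w_{\chi_++\delta}-w_{\chi_+}}\delta .$$
By (3.1), $D_\delta\ge0$, and it tends to one as $z\to0$. Subtracting two copies of (3.2) gives the linear equation
$$\big(\delta^{ij}+O(z^3)\big)\partial_i\partial_jD_\delta-\frac2z\partial_zD_\delta+O(z^2)\,\partial D_\delta+O(z^3)\,D_\delta=0 .$$
By (3.3), $1+z^3-z^4$ is a positive supersolution for small $z_0$, so the maximum principle applies. Comparison with $1\pm C(z^3-z^4)$ gives
$$-Cz^3\ \le\ D_\delta-1\ \le\ C\Big(1+\max_{z=z_0}D_\delta\Big)z^3 . \tag{3.9}$$

The lower bound shows that $F_++C\chi_+$ is nondecreasing in $\chi_+$. The increase of $F_+$ over an interval is therefore at least the integral of its derivative. To prove (A) it suffices to show that, for almost every $\chi_+$,
$$\mu(\chi_+)+\frac{dF_+}{d\chi_+}\ \ge\ cL^3 . \tag{3.10}$$

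Choose $\chi_+$ at which both $F_+$ and the monotone function $\chi_++w_{\chi_+}(z_0,0)$ are differentiable. Then $D_\delta$ stays bounded at one point as $\delta\to0$. By Harnack's inequality it is bounded on the circle $z=z_0$.

Now (3.9) and interior estimates show that $f=D_\delta-1$ satisfies (3.4) uniformly in $\delta$. A subsequence converges to a function $D$ with
$$D=1+\dot p(\theta)z^3+O(z^4),\qquad zD_z=3\dot p\,z^3+O(z^4),\qquad \frac{dF_+}{d\chi_+}=\frac3{8\pi}\int\dot p\,d\theta .$$

Let $\Sigma$ be the component of $\partial U_I$ that contains the right end. As $\delta\to0$ the enlarged regions decrease to a minimizing set. Its boundary agrees with $\Sigma$ near that end, and so contains $\Sigma$ by unique continuation. The convergence is smooth and from one side.

By Harnack's inequality, the normal displacement divided by $\delta$ converges along a subsequence to a positive Jacobi field $e^\psi$ on all of $\Sigma$. The Gauss equation gives
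$$\mathrm{Ric}(\nu,\nu)+|\mathrm{II}|^2=\tfrac12\mathcal R-K+\tfrac12|\mathrm{II}|^2\ \ge\ -3-K,$$
where $\nu$ is the unit normal and $\mathrm{II}$ the second fundamental form. The Jacobi equation therefore implies (3.5).

Remove the part $z<\epsilon$ of the right end only. The new boundary $\Gamma$ is homologous to the $\theta$ circle, so it does not bound a compact surface in $M$. What remains of $\Sigma$ is therefore noncompact, and the Lemma applies.

Near $\Gamma$ the induced metric is $z^{-2}[dz^2+(1+z^3q_{\theta\theta})d\theta^2+O(z^4)]$, and
$$e^\psi=\frac{D}{|\nabla(\chi-w)|}=\frac1z\Big[1+z^3\big(\dot p+\tfrac12q_{\chi\chi}\big)+O(z^4)\Big].$$
The errors keep their order under $z\partial_z$ and $z\partial_\theta$. Hence
$$\kappa+\partial_n\psi=2-\tfrac12\epsilon^3(m+6\dot p)+O(\epsilon^4),\qquad|\Gamma|=\frac{2\pi}\epsilon+O(\epsilon^2).$$
Put $u_0=1+\lambda\epsilon^3$ in (3.6), subtract $2|\Gamma|$, divide by $\epsilon^2$ and let $\epsilon\to0$. This gives
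$$\int(m+6\dot p)\,d\theta\ \ge\ 2\sqrt3\,L\lambda^{2/3}-8\pi\lambda .$$
At $\lambda^{1/3}=L/(2\sqrt3\,\pi)$ the right side equals $L^3/(6\sqrt3\,\pi^2)=16\pi cL^3$. This proves (3.10). The statement for $F_-$ follows by reflecting $\chi$.

## 4 Cutting and doubling

We now prove (B). The argument uses only the minimality of the boundary and its asymptotic form, so it applies equally to $U_I$ and to its complement. Let $V$ be the closure of the component of $U_I$ that reaches infinity. We first make $V$ exactly hyperbolic near infinity, then restore the constraint by a conformal change, and finally smooth its double.

**Straightening the end.** Let $\zeta=\zeta(z/\epsilon)$ be a cutoff that vanishes for $z\le\epsilon$ and equals one for $z\ge2\epsilon$ and in the interior. Replace $h_z$ by $h_0+k$ with $k=\zeta(h_z-h_0)$, and replace $w_\pm$ by $\zeta w_\pm$. Call the result $(V_\epsilon,g_\epsilon)$. For $z\le\epsilon$ it is a slab of the hyperbolic cusp metric between two totally geodesic planes.

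In the asymptotic region the scalar curvature is
$$\mathcal R_\epsilon+6=-z^4\partial_z\big(z^{-2}\partial_z\,\mathrm{tr}\,k\big)+O(z^5).$$
The same formula without the cutoff gives $\mathcal R+6=O(z^4)$. Define
$$\sigma=\zeta(\mathcal R+6)-(\mathcal R_\epsilon+6).$$
Then $\mathcal R_\epsilon\ge-6-\sigma$. The function $\sigma$ is $O(\epsilon^3)$ and is supported in the shell $\epsilon\le z\le2\epsilon$.

The outward mean curvature $H$ of $\partial V_\epsilon$ is also supported in the shell, and is $O(\epsilon^2)$. On the two faces,
$$H=\mp\Big[z^3\partial_z\big(z^{-2}\partial_z(\zeta w_\pm)\big)+z\,\partial_\theta^2(\zeta w_\pm)\Big]+O(z^4).$$
After weighting by $1/z$, the leading terms of $\sigma$ and $H$ are total derivatives. Integrating across the shell,
$$\int_{V_\epsilon}\frac\sigma z-2\int_{\partial V_\epsilon}\frac Hz=\int_{I\times S^1}m+6\int(p_+-p_-)\,d\theta+O(\epsilon)=16\pi E_I+O(\epsilon). \tag{4.1}$$
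The corresponding integrals of $|\sigma|$ and $|H|$ are bounded.

**Restoring the constraint.** We look for a decaying solution of
$$-8\Delta v+24v=\sigma(1+v),\qquad4\partial_\nu v=-H(1+v), \tag{4.2}$$
where $\nu$ is the outward normal.

The Neumann problem for $-8\Delta+24$ is coercive. Its solution is bounded by a constant times the supremum of the data, with a constant independent of $\epsilon$. To see this, use as a barrier a large constant plus a multiple of a function $\phi$ with $\partial_\nu\phi=1$ and with $\phi$ and $\Delta\phi$ bounded. Such a $\phi$ is obtained by cutting off the distance to the boundary, which has uniformly bounded geometry. Iteration now solves (4.2) with $v=O(\epsilon^2)$.

The metric $\tilde g=(1+v)^4g_\epsilon$ has minimal boundary, and
$$\tilde{\mathcal R}=\frac{-8\Delta v+\mathcal R_\epsilon(1+v)}{(1+v)^5}\ \ge\ -6\,\frac{1+5v}{(1+v)^5}\ \ge\ -6 . \tag{4.3}$$

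For $z<\epsilon$, reflection extends $v$ to a decaying solution of $\Delta v=3v$ with $\chi$ period $2|I|$. On a smoothly conformally compact three-manifold, such a solution is $z^3$ times a function smooth up to infinity [15]. Write $v=v_3z^3+O(z^4)$. The change of variable $z\to z(1+\frac23v_3z^3+\dots)$ puts $\tilde g$ in the form (2.1) with $q=\frac{16}3v_3h_0$. Thus $\tilde m=32v_3$.

Let $\mathcal N$ be a smooth function on $M$ equal to $1/z$ near infinity. Green's identity and (4.2) give
$$32\int_{I\times S^1}v_3=\int_{V_\epsilon}\mathcal N\sigma(1+v)-2\int_{\partial V_\epsilon}\mathcal NH(1+v)+8\int_{V_\epsilon}v(\Delta\mathcal N-3\mathcal N)-8\int_{\partial V_\epsilon}v\,\partial_\nu\mathcal N .$$
Here $\Delta\mathcal N-3\mathcal N=O(z^2)$ and $\partial_\nu\mathcal N=O(z)$, and both vanish for $z<\epsilon$. The last two terms are therefore $O(\epsilon^2|\log\epsilon|)$. By (4.1), the double of $(V_\epsilon,\tilde g)$ has energy $2E_I+o(1)$ as $\epsilon\to0$.

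**Smoothing the double.** Keep $\epsilon$ fixed. The doubled metric is smooth except on a compact part of the seam, in $z\ge\epsilon$ and the interior. In Gaussian normal coordinates there it is $dr^2+\gamma_{|r|}$.

Replace $|r|$ by a smooth even convex function $\rho_\delta(r)\ge0$ that equals $|r|$ for $|r|\ge\delta$ and has $\rho_\delta''\le C/\delta$. The scalar curvature in the strip $|r|<\delta$ becomes
$$-\rho_\delta''\,\mathrm{tr}\big(\gamma^{-1}\partial_r\gamma\big)\big|_{\rho_\delta}+O(1).$$
The seam is minimal, so the trace is $O(\delta)$ and the scalar curvature stays bounded. In $z<\epsilon$, where $\gamma_r$ is smooth and even, the change in the metric is $O(\delta^2)$ with bounded second derivatives. We can cut it off there and still keep the curvature bounded.

The resulting smooth metrics converge uniformly as $\delta\to0$. Their scalar curvature is at least $-6-\sigma_\delta$, where $\sigma_\delta$ is smooth, bounded, and supported in a subset of a fixed compact set with volume tending to zero.

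Solve (4.2) once more, now with source $\sigma_\delta$ and no boundary. Since $\sigma_\delta\to0$ in $L^2$, the energy estimate and the De Giorgi–Moser bound give a solution $v_\delta$ that tends to zero uniformly. It is again $z^3$ times a smooth function, and the barrier $z^3-z^4$ shows that its leading coefficient tends to zero. By (4.3), the corrected metric has $\mathcal R\ge-6$. Its energy tends to that of the unsmoothed double.

Finally, folding the double onto $V_\epsilon\subset M$ takes the $\theta$ circle to the $\theta$ circle and increases lengths by a factor of at most $1+o(1)$. So $\theta$ extends over the double, and the minimal length there is at least $(1-o(1))L$. Taking first $\epsilon$ and then $\delta$ small proves (B), and completes the proof of the theorem.

## 5 Vacuum data close to the bound

We now establish the upper bound in (1.1), for every $L\ge L_*$. Consider
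$$ds^2=dr^2+a(r)^2d\chi^2+b(r)^2d\theta^2 .$$
The vacuum constraint $\mathcal R=-6$ is linear in $a$:
$$(ba')'+(b''-3b)\,a=0 . \tag{5.1}$$

Put $b_0=L/2\pi$ and $y=2^{1/3}b_0/\sqrt3$, and define $r_1$ by $\coth(3r_1/2)=\sqrt3$. For $r\ge r_1$ we take a slice of a static solution of Kasner type [16],
$$b=y\cosh\tfrac{3r}2\,\sinh^{-1/3}\tfrac{3r}2,\qquad f=y\sinh^{2/3}\tfrac{3r}2 .$$
For $r\le r_1$ we take
$$b=b_0,\qquad f=2^{-1/3}y\,e^{\sqrt3(r-r_1)} .$$
Both functions are $C^1$, $b$ is nondecreasing, and $a=f$ solves (5.1).

For $r_0<r_1$, the solution that vanishes at $r_0$ and has the same asymptotic size is
$$a=f\Big(1-\frac{G(r)}{G(r_0)}\Big),\qquad G(r)=\int_r^\infty\frac{dr}{f^2b}.$$
The metric on $r\ge r_0$ then has a core equal to a hyperbolic disk times a circle. With
$$\xi=e^{\sqrt3(r_1-r_0)},\qquad Q=\xi^2-1+\log3,$$
direct integration gives $G(r_0)=Q/(3y^3)$ and $a'(r_0)=2b_0\xi/Q$.

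There is no conical singularity when $a'(r_0)=2\pi/s$, that is, when
$$\frac Q\xi=\frac{sL}{2\pi^2}. \tag{5.2}$$
The left side increases from $\log3$ to infinity for $\xi>1$. The right side is at least $4/3>\log3$ for $L\ge L_*$, so (5.2) has a unique solution. Since $b\ge b_0$, with equality on the axis, the minimal circle has length exactly $L$.

The metric has the form (2.1) with $z=2^{2/3}e^{-r}/y$. We read off $m$ from the mean curvature of the tori, $a'/a+b'/b=2-\frac12mz^3+\dots$, and find $m=y^3(1-6/Q)$. Using (5.2),
$$E=\frac{sm}8=csL^3-\frac{\pi L}{4\sqrt3\,s}\Big(1+\frac{\log3-1}{\xi^2}\Big). \tag{5.3}$$
As $\log3>1$, this is strictly below the right side of (1.1).

It remains to remove the jump in $b''$ at $r_1$. Replace $b$ by a smooth function, close to it in $W^{2,1}$, that is even about $r_0$, increases strictly from $b_0$, and is unchanged at large $r$. This can be done continuously in $r_0$.

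Solve (5.1) again with $a(r_0)=0$ and $a/f\to1$. The solution is odd about $r_0$ and positive for $r>r_0$, and both $a'(r_0)$ and $E$ change by arbitrarily small amounts. The unperturbed $a'(r_0)$ is strictly monotone in $r_0$, so a small shift of $r_0$ restores regularity at the axis. This gives smooth vacuum data, of the type considered in [6], that satisfy the strict upper bound in (1.1).

These data lie below the numerical estimate of [6] at large $L$. There is no conflict, since sampling a family of metrics can only overestimate an infimum.

## 6 Discussion

We have bounded the energy of AdS$_4$ initial data by the length of the minimal circle without assuming any symmetry. By (1.1), giving up the $U(1)^2$ symmetry or adding matter can lower the minimum energy by less than $0.027\,L/s$ when $L\ge L_c$. At large $L$ this is a relative change of order $(sL)^{-2}$.

The bounds also locate the point where the minimum energy changes sign. Data with negative energy must contain a curve homologous to the $\theta$ circle of length less than $\sqrt3\,L_c\approx1.89\,L_*$. Such data exist for every $L$ between $L_*$ and $1.83\,L_*$.

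The exact function $E_{min}(L)$ for general data remains open. The Lemma of Sec. 3.2 uses no information about the second end of the minimal surface, and this is a natural place to look for the missing energy. A sharp version should move the threshold from $L_c$ down to $L_*$.

We have not treated the AdS$_5$ inequality of [6]. The cutting argument is not special to three dimensions, but two inputs would have to be replaced. One is the Fiala–Hartman estimate, which is two-dimensional. The other, for $S^1\times S^2$ boundaries, is an analog of (2.2) from which to start the recursion. It would also be interesting to extend (2.3) to nonmaximal data obeying the dominant energy condition.

Holographically, $F_+$ is proportional to a shape derivative of the entanglement entropy of a strip. Equation (3.10) then bounds the energy density plus a variation of that derivative by a positive quantity, set by the shortest bulk curve around the $\theta$ circle. A field theory derivation of this bound could help to identify the dual of $L$.

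## References

[1] R. Schoen and S.-T. Yau, Phys. Rev. Lett. 43 (1979) 1457; E. Witten, Commun. Math. Phys. 80 (1981) 381; G. W. Gibbons, C. M. Hull and N. P. Warner, Nucl. Phys. B 218 (1983) 173.

[2] G. T. Horowitz and R. C. Myers, *The AdS/CFT correspondence and a new positive energy conjecture for general relativity*, Phys. Rev. D 59 (1998) 026005.

[3] H. Barzegar, P. T. Chruściel, M. Hörzinger, M. Maliborski and L. Nguyen, *Remarks on the energy of asymptotically Horowitz-Myers metrics*, Phys. Rev. D 101 (2020) 024007.

[4] S. Brendle and P.-K. Hung, *Systolic inequalities and the Horowitz-Myers conjecture*, arXiv:2406.04283.

[5] S. Brendle and P.-K. Hung, *The rigidity statement in the Horowitz-Myers conjecture*, arXiv:2504.16812.

[6] G. T. Horowitz, D. Wang and X. Ye, *A new energy inequality in AdS*, arXiv:2406.13068.

[7] A. Alaee, P.-K. Hung and M. Khuri, arXiv:2201.04327; G. J. Galloway and T.-Y. Tsang, arXiv:2602.08789.

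[8] A. V. Pogorelov, Soviet Math. Dokl. 24 (1981) 274; M. Gromov and H. B. Lawson, Publ. Math. IHÉS 58 (1983) 83.

[9] J. Koeller and S. Leichenauer, *Holographic proof of the quantum null energy condition*, arXiv:1512.06109.

[10] A. C. Wall, *A lower bound on the energy density in classical and quantum field theories*, arXiv:1701.03196.

[11] R. Bousso, V. Chandrasekaran and A. Shahbazi-Moghaddam, *From black hole entropy to energy-minimizing states in QFT*, Phys. Rev. D 101 (2020) 046001.

[12] P. Miao, Adv. Theor. Math. Phys. 6 (2002) 1163; V. Bonini and J. Qing, arXiv:0711.0539.

[13] E. Giusti, *Minimal Surfaces and Functions of Bounded Variation*, Birkhäuser (1984).

[14] K. Shiohama, T. Shioya and M. Tanaka, *The Geometry of Total Curvature on Complete Open Surfaces*, Cambridge University Press (2003).

[15] R. Mazzeo and R. B. Melrose, J. Funct. Anal. 75 (1987) 260.

[16] B. Linet, J. Math. Phys. 27 (1986) 1817; Q. Tian, Phys. Rev. D 33 (1986) 3549.
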